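\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}^n}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Almost spherical level surfaces and Belinskii's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{ring} in a set $K\subset\Rb$ is a condenser whose plates are
two disjoint continua lying in $K$. P.~P.~Belinskii conjectured that an
embedding of a compact union of continua which preserves the conformal
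moduli of all such rings is the restriction of a M\"obius
transformation. V.~V.~Aseev proved this in the plane and, for $n\ge3$,
under a regularity assumption on $K$. We prove the conjecture in every
dimension without that assumption. We also show that it suffices to know
that rings of equal moduli have images of equal moduli.
\end{abstract}

\maketitle

\section{M\"obius transformations and moduli of rings}

A M\"obius transformation of $\Rb=\R^n\cup\{\infty\}$, $n\ge2$, is a
finite composition of reflections in spheres and hyperplanes. Such
mappings can be recognized on any subset $K$ of the space. An injection
$f:K\to\Rb$ agrees with a M\"obius transformation exactly when it
preserves the absolute ratio
\begin{equation}\label{1.1}
[x_1,x_2,x_3,x_4]=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_2-x_3|\,|x_4-x_1|}
\end{equation}
of every four distinct points of $K$; factors containing $\infty$ are
omitted. Below, $B(x,r)$, $\oB(x,r)$ and $S(x,r)$ are the open ball, the
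closed ball and the sphere with center $x$ and radius $r$. We drop the
center when it is the origin, and we put $C(r)=\Rb\setminus B(r)$.

A second M\"obius invariant is the modulus of a condenser. A
\emph{condenser} is a pair $(E,F)$ of disjoint non-empty compact subsets
of $\Rb$, called its plates. Let $\mathcal W$ be the class of continuous
functions $u$ on $\Rb$ that belong to $W^{1,n}_{\rm loc}(\R^n)$ and have
finite energy $I(u)=\int_{\R^n}|\nabla u|^n\,dm$. A function
$u\in\mathcal W$ is \emph{admissible} for $(E,F)$ if $0\le u\le1$,
$u=0$ on $E$ and $u=1$ on $F$. The conformal capacity and the modulus of
the condenser are
\begin{equation}\label{1.2}
\cp(E,F)=\inf_u I(u),\qquad
\md(E,F)=\left(\frac{\omega_{n-1}}{\cp(E,F)}\right)^{1/(n-1)}\in(0,\infty],
\end{equation}
where $u$ runs over the admissible functions and $\omega_{n-1}$ is the
area of the unit sphere. By a \emph{continuum} we always mean a compact
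connected set with more than one point. A condenser whose plates are
continua contained in $K$ is a \emph{ring in $K$}. An \emph{embedding}
is a continuous injection.

By a theorem of F.~W.~Gehring \cite{G2}, a homeomorphism between domains
that preserves the moduli of ring subdomains is conformal, up to
orientation. P.~P.~Belinskii conjectured that this kind of rigidity
persists on sets as thin as an arbitrary arc, where no derivative is
available. Precisely, if a compact set $K\subset\Rb$ is a union of
continua and an embedding $f:K\to\Rb$ preserves the modulus of every
ring in $K$, then $f$ should extend to a M\"obius transformation; see
\cite{A2}. V.~V.~Aseev confirmed the conjecture for $n=2$ in 1990. In
1992 he proved it for $n\ge3$ when $K$ satisfies a regularity condition
at each of its points. In \cite{A2}, where these results are recalled,
he showed that regularity at a suitable set of $n+2$ points is enough.
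Aseev and O.~A.~Lazareva \cite{AL} treated the analogous problem for the
transfinite modulus, a discrete energy that agrees with \eqref{1.2} in
the plane. To our knowledge, \cite{A2} is the strongest result on the
conjecture itself for $n\ge3$. Our first theorem removes the regularity
assumption, and compactness as well.

\begin{theorem}\label{T1}
Let $K\subset\Rb$, $n\ge2$, be a union of continua, and let
$f:K\to\Rb$ be an embedding such that $\md(f(E),f(F))=\md(E,F)$ for
every ring $(E,F)$ in $K$. Then $f$ is the restriction of a M\"obius
transformation.
\end{theorem}

The hypothesis can be weakened considerably. Only a sequence of values
of the modulus has to be tested, and the moduli of the images need not
be known. We have not found the following statement in the literature
even for $n=2$.

\begin{theorem}\label{T2}
Let $K\subset\Rb$, $n\ge2$, be a union of continua, and let
$f:K\to\Rb$ be an embedding. Suppose that there are numbers
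$M_j\to\infty$ such that, for each $j$, the images of all rings in $K$
of modulus $M_j$ have one and the same modulus. Then $f$ is the
restriction of a M\"obius transformation.
\end{theorem}

As in \cite{A2} and \cite{AL}, we work with rings whose plates are
small. The size of a compact set $E\subset\R^n$ will be measured by
\begin{equation}\label{1.3}
c(E)=\lim_{\rho\to\infty}\rho\,e^{-\md(E,C(\rho))}.
\end{equation}
For $n=2$ this is the logarithmic capacity; for its counterpart in
space, see \cite{L} and \cite{CC}. Theorems~\ref{T1} and~\ref{T2} rest
on the following estimate, whose constants depend neither on the plates
nor on the dimension.

\begin{theorem}\label{T3}
Let $x,y\in\R^n$, $n\ge2$, let $d=|x-y|>0$, and let
$0<\varepsilon<1/4$. For all non-empty compact sets
$E\subset\oB(x,\varepsilon d)$ and $F\subset\oB(y,\varepsilon d)$,
\begin{equation}\label{1.4}
(1-4\varepsilon)^{2}\,\frac{c(E)\,c(F)}{d^2}\le e^{-\md(E,F)}\le
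(1-4\varepsilon)^{-2}\,\frac{c(E)\,c(F)}{d^2}.
\end{equation}
\end{theorem}

In the plane, \eqref{1.4} follows at once from T.~Bagby's representation
of the modulus as a logarithmic energy \cite{Ba}. For $n\ge3$ the
problem is nonlinear and that representation is lost. Expansions for
plates that are small balls belong to the theory of reduced moduli
\cite{L}. Belinskii's problem needs an error term that is uniform in the
plates, because nothing is known about the shapes of the small
subcontinua of $K$ or of their images.

We obtain this uniformity from an idea of S.~Pouliasis and
A.~Yu.~Solynin \cite{PS}. In their proof that isometries of the modulus
metric are conformal (see also \cite{BP} and \cite{Z}), they compare two
points lying on concentric spheres. They find a third sphere in which
the two points are symmetric and polarize with respect to it, which
shows that small metric spheres are almost round. We choose the third
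sphere so that it separates the plates of a condenser, and we polarize
the potential function. A level surface of the potential is then trapped
in a thin spherical shell, whatever the plates are.

Section~2 collects the facts about condensers that we use. Section~3
contains the polarization arguments and the proof of Theorem~\ref{T3}.
In Section~4 we recover absolute ratios from moduli and prove
Theorems~\ref{T1} and~\ref{T2}, together with a sharp stability
estimate. Three open problems are stated in Section~5.

\section{Condensers and their moduli}

The class $\mathcal W$ and the energy $I$ are M\"obius invariant, and
hence so is the modulus. The modulus is symmetric in the plates and does
not increase when they are enlarged. Also,
$\md(\oB(r),C(R))=\log(R/r)$. We refer to \cite{V} for these facts. The
other properties we need are classical too, and we list them as lemmas.

\begin{lemma}\label{L1}
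Let $(E,F)$ be a condenser.
\begin{itemize}
\item[(1)] Let $E_j\supset E$ and $F_j\supset F$ be compact sets that
converge to $E$ and $F$ in the chordal Hausdorff distance. Then
$\md(E_j,F_j)\to\md(E,F)$.
\item[(2)] If $E\subset B(\rho)$ and $F\cap\oB(\rho)=\emptyset$, then
Gr\"otzsch's inequality holds:
\begin{equation}\label{2.1}
\md(E,F)\ge\md(E,C(\rho))+\md(\oB(\rho),F).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $u$ be admissible for $(E,F)$ and let $0<\eta<1/2$. The
truncation of $(u-\eta)/(1-2\eta)$ to $[0,1]$ is admissible for
$(E_j,F_j)$ when $j$ is large, and its energy is at most
$(1-2\eta)^{-n}I(u)$. Together with monotonicity, this gives (1).

(2) Let $u_1$ and $u_2$ be admissible for the two condensers on the
right. For $0\le\tau\le1$, the function $\tau u_1+(1-\tau)u_2$ is
admissible for $(E,F)$ and has energy
$\tau^nI(u_1)+(1-\tau)^nI(u_2)$. The minimum over $\tau$ is
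$\big(I(u_1)^{1/(1-n)}+I(u_2)^{1/(1-n)}\big)^{1-n}$, and \eqref{2.1}
follows.
\end{proof}

Let $E\subset\oB(r)$ be compact. Inequality \eqref{2.1}, applied with
$F$ the exterior of a larger ball, shows that
$\md(E,C(\rho))-\log\rho$ is non-decreasing for $\rho>r$. Thus the limit
\eqref{1.3} exists, and
\begin{equation}\label{2.2}
\md(E,C(\rho))\le\log\frac{\rho}{c(E)},\qquad \rho>r,
\end{equation}
where the right-hand side is $\infty$ if $c(E)=0$. The set function $c$
is monotone, and $c(\oB(r))=r$. A similarity with ratio $\lambda$
multiplies $c$ by $\lambda$; for translations this follows from
$B(\rho-|v|)\subset B(v,\rho)\subset B(\rho+|v|)$. In particular,
$c(E)\le\diam E$.

We call a condenser \emph{simple} if each plate is a finite union of
closed balls of the chordal metric. The sets $C(R)$ are among these
balls.

\begin{lemma}\label{L2}
A simple condenser $(E,F)$ has exactly one admissible function $u$ with
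$I(u)=\cp(E,F)$, called its potential. For $0<\tau<1$,
\begin{equation}\label{2.3}
\int_{\{u<\tau\}}|\nabla u|^n\,dm=\tau\cp(E,F),\qquad
\int_{\{u>\tau\}}|\nabla u|^n\,dm=(1-\tau)\cp(E,F).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\infty$ is an interior point of $F$. Then
$\Rb\setminus(E\cup F)$ is a bounded open set with an exterior ball at
each boundary point. The solution of the Dirichlet problem for the
$n$-Laplace equation with values $0$ on $E$ and $1$ on $F$ is therefore
continuous up to the boundary and minimizes $I$; see
\cite[Chapters 3, 5 and 6]{HKM}. By strict convexity, two minimizers
have the same gradient, so they coincide.

Denote the integrals in \eqref{2.3} by $A_0$ and $A_1$. Since
$\nabla u=0$ a.e.\ on $\{u=\tau\}$, we have $A_0+A_1=\cp(E,F)$. Compose
$u$ with the piecewise linear function taking $0,\tau,1$ to $0,s,1$. The
result is admissible and has energy
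$(s/\tau)^nA_0+((1-s)/(1-\tau))^nA_1$. This is least at $s=\tau$, whence
$A_0/\tau=A_1/(1-\tau)$.
\end{proof}

The first assertion of the next lemma goes back to C.~Loewner \cite{Lo};
see \cite[Section 7]{V}. The second is due to Gehring \cite{G1}; see
\cite{A1} for a more general version in all dimensions. We use it only
in the proof of Theorem~\ref{T2}.

\begin{lemma}\label{L3}
Every ring has finite modulus. If the plates of rings $(E_j,F_j)$
converge in the chordal Hausdorff distance to the plates of a ring
$(E,F)$, then $\md(E_j,F_j)\to\md(E,F)$.
\end{lemma}

Small plates will be supplied by the theorem on order arcs.

\begin{lemma}[{\cite[Theorem 14.6]{IN}}]\label{L4}
If a point $x$ lies on a continuum contained in $K$, then there is an
increasing family of continua $K_x(t)\subset K$, $0<t\le1$, which
contain $x$, depend continuously on $t$ in the Hausdorff distance, and
shrink to $x$ as $t\to0$.
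\end{lemma}

\section{Polarization and condensers with small plates}

Polarization goes back to V.~Wolontis \cite{W}. Its application to
capacities in space is due to V.~N.~Dubinin \cite{D}, and a systematic
treatment for functions is given in \cite{BS}.

\begin{definition}
Let a sphere $S$ bound the closed ball $H_0\subset\R^n$, let $H_1$ be
the closure of $\Rb\setminus H_0$, and let $\sigma$ be the reflection in
$S$. The \emph{polarization} of $u\in\mathcal W$ with respect to $S$ is
\[
u^S=\min\{u,u\circ\sigma\}\ \text{ on }H_0,\qquad
u^S=\max\{u,u\circ\sigma\}\ \text{ on }H_1 .
\]
\end{definition}

\begin{lemma}\label{L5}
\begin{itemize}
\item[(1)] If $u\in\mathcal W$, then $u^S\in\mathcal W$ and
$I(u^S)=I(u)$.
\item[(2)] If $u$ is the potential of a simple condenser $(E,F)$ with
$E\subset H_0$ and $F\subset H_1$, then $u\le u\circ\sigma$ on $H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
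(1) Both formulas for $u^S$ give $u$ on $S$, so $u^S\in\mathcal W$. On
$H_0$ we have $u^S\circ\sigma=\max\{u,u\circ\sigma\}$. At almost every
point of $H_0$, the gradients of $u^S$ and $u^S\circ\sigma$ are
therefore those of $u$ and $u\circ\sigma$ in some order. By conformal
invariance,
\[
I(u^S)=\int_{H_0}\big(|\nabla u^S|^n+|\nabla(u^S\circ\sigma)|^n\big)\,dm
=\int_{H_0}\big(|\nabla u|^n+|\nabla(u\circ\sigma)|^n\big)\,dm=I(u).
\]

(2) We have $0\le u^S\le u$ on $H_0$ and $u\le u^S\le1$ on $H_1$. Thus
$u^S$ is admissible for $(E,F)$. By (1) and the uniqueness in
Lemma~\ref{L2}, $u^S=u$.
\end{proof}

As a first application, we estimate the distortion of $c$ under a
M\"obius transformation $T$. We write $|T'(z)|$ for the scale factor of
$T$ at $z$.

\begin{lemma}\label{L6}
If $E\subset\R^n$ is compact and $\infty\notin T(E)$, then
\[
c(E)\min_E|T'|\le c(T(E))\le c(E)\max_E|T'|.
\]
\end{lemma}

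\begin{proof}
The first inequality is the second one applied to $T^{-1}$. In proving
the second, we may assume that $T$ is not a similarity. Let
$y=T^{-1}(\infty)$, let $\rho=\dist(y,E)$, and let $\sigma$ be the
reflection in $S=S(y,\rho)$. Then $T=A\circ\sigma$, where $A$ is a
similarity with some ratio $\lambda$. Since
$|T'(z)|=\lambda\rho^2/|z-y|^2$, we have $\lambda=\max_E|T'|$. It
remains to show that $c(\sigma(E))\le c(E)$.

Take $R$ so large that $E\cup\oB(y,\rho)\subset B(R)$, and let $u$ be
admissible for $(E,C(R))$. Since $\sigma(E)\subset H_0$ and
$C(R)\subset H_1$, the function $u^S$ is admissible for
$(\sigma(E),C(R))$. Lemma~\ref{L5}(1) gives
$\md(\sigma(E),C(R))\ge\md(E,C(R))$. Now let $R\to\infty$.
\end{proof}

The next lemma plays the role of the lemma on three spheres in
\cite{PS}. There the third sphere has to enclose the common center and
to have a controlled radius. Here it has to separate two given balls.

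\begin{lemma}[Lemma on a separating sphere]\label{L7}
Suppose that $0<r<a<b<R$ and
\begin{equation}\label{3.1}
(b-a)(R-r)>2(ab+rR).
\end{equation}
Then for all $x\in S(a)$ and $y\in S(b)$ there is a sphere $S$ such that
$x\in H_0$, $\sigma(x)=y$, $\oB(r)\subset H_0$ and $C(R)\subset H_1$.
\end{lemma}

\begin{proof}
Put $\kappa=(a+r)/(b-r)$. Since
\[
(R-a)(b-r)-(a+r)(R+b)=(b-a)(R-r)-2(ab+rR),
\]
condition \eqref{3.1} says that $\kappa<(R-a)/(R+b)$. In particular,
$\kappa<1$. Let $S$ be the Apollonian sphere
$\{z:|z-x|=\kappa|z-y|\}$. The points $x$ and $y$ are symmetric in $S$,
and $H_0=\{z:|z-x|\le\kappa|z-y|\}$ contains $x$. If $|z|\le r$, then
\[
|z-x|\le a+r=\kappa(b-r)\le\kappa|z-y|.
\]
If $R\le|z|<\infty$, then
\[
\frac{|z-x|}{|z-y|}\ge\frac{|z|-a}{|z|+b}\ge\frac{R-a}{R+b}>\kappa .
\qedhere
\]
\end{proof}

Combining Lemmas~\ref{L5} and~\ref{L7}, we locate a level surface of the
potential and obtain a converse to Gr\"otzsch's inequality.

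\begin{lemma}\label{L8}
Let $0<r<a<b<R$ satisfy \eqref{3.1}, and let $(E,F)$ be a condenser with
$E\subset\oB(r)$ and $F\subset C(R)$.
\begin{itemize}
\item[(1)] If $(E,F)$ is simple, then its potential satisfies
$\max_{S(a)}u\le\min_{S(b)}u$.
\item[(2)] Whether or not $(E,F)$ is simple,
\begin{equation}\label{3.2}
\md(E,F)\le\md(E,C(b))+\md(\oB(a),F).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Given $x\in S(a)$ and $y\in S(b)$, take the sphere of
Lemma~\ref{L7}. It separates $E$ from $F$, so Lemma~\ref{L5}(2) gives
$u(x)\le u(\sigma(x))=u(y)$.

(2) Suppose first that $(E,F)$ is simple, and put $\tau=\max_{S(a)}u$.
We claim that
\begin{equation}\label{3.3}
\md(E,C(b))\ge\tau\md(E,F),\qquad
\md(\oB(a),F)\ge(1-\tau)\md(E,F).
\end{equation}
The first inequality is trivial if $\tau=0$. If $\tau>0$, let
$u_1=\min\{u/\tau,1\}$ on $B(b)$ and $u_1=1$ on $C(b)$. By (1),
$u\ge\tau$ on $S(b)$. Hence $u_1$ is continuous and is admissible for
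$(E,C(b))$. By \eqref{2.3}, or trivially when $\tau=1$,
\[
\cp(E,C(b))\le\tau^{-n}\int_{\{u<\tau\}}|\nabla u|^n\,dm
\le\tau^{1-n}\cp(E,F).
\]
This is the first inequality in \eqref{3.3}. The second is trivial if
$\tau=1$. Otherwise it follows in the same way from the function that
equals $0$ on $\oB(a)$ and $\max\{(u-\tau)/(1-\tau),0\}$ elsewhere.
Adding the two inequalities gives \eqref{3.2}.

In general, choose $r'\in(r,a)$ and $R'\in(b,R)$ for which \eqref{3.1}
still holds. Cover $E$ by finitely many closed chordal balls of radius
$1/j$ centered on $E$, and let $E_j$ be their union. Define $F_j$ in the
same way. For large $j$, the condenser $(E_j,F_j)$ is simple,
$E_j\subset\oB(r')$ and $F_j\subset C(R')$. Therefore
\[
\md(E_j,F_j)\le\md(E_j,C(b))+\md(\oB(a),F_j)
\le\md(E,C(b))+\md(\oB(a),F).
\]
Lemma~\ref{L1}(1) finishes the proof.
\end{proof}

\begin{remark}
The use of reflections to prove asymptotic radial symmetry is also
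familiar from the method of moving planes; see, for example, \cite{CGS}.
What matters for us is that condition \eqref{3.1} involves nothing but
the four radii.
\end{remark}

We can now complement \eqref{2.2} with a lower bound.

\begin{lemma}\label{L9}
If $E\subset\oB(r)$ is compact and $\rho>3r$, then
\begin{equation}\label{3.4}
\md(E,C(\rho))\ge\log\frac{\rho-2r}{c(E)}.
\end{equation}
In particular, $c(E)>0$ if $E$ is a continuum.
\end{lemma}

\begin{proof}
Let $b=\rho$ and $r<a<\rho-2r$. Since $b-a>2r$, condition \eqref{3.1}
holds for all large $R$. With $F=C(R)$, inequality \eqref{3.2} reads
\[
\md(E,C(R))-\log R\le\md(E,C(\rho))-\log a .
\]
Let $R\to\infty$ and then $a\to\rho-2r$. The last assertion follows
because a ring has finite modulus.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T3}.}
Let $J$ be the reflection in $S(1)$, and consider the M\"obius
transformation
\[
T(z)=d\left(\frac{z-y}{|z-y|^2}-\frac{x-y}{|x-y|^2}\right).
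\]
It satisfies
\[
|T(z)|=\frac{|z-x|}{|z-y|},\qquad |T'(z)|=\frac{d}{|z-y|^2},\qquad
|(J\circ T)'(z)|=\frac{d}{|z-x|^2}.
\]
Put $E_1=T(E)$, $E_2=J(T(F))$ and $k=\varepsilon/(1-\varepsilon)<1/3$.
Both $E_1$ and $E_2$ lie in $\oB(k)$, and $T(F)\subset C(1/k)$. The
distances $|z-y|$ for $z\in E$, and $|z-x|$ for $z\in F$, lie between
$(1-\varepsilon)d$ and $(1+\varepsilon)d$. Hence Lemma~\ref{L6} gives
\begin{equation}\label{3.5}
\frac{c(E)\,c(F)}{(1+\varepsilon)^4d^2}\le c(E_1)\,c(E_2)\le
\frac{c(E)\,c(F)}{(1-\varepsilon)^4d^2}.
\end{equation}

We apply \eqref{2.1} to $(E_1,T(F))$ with $\rho=1$, and then use
\eqref{3.4}. This gives
\begin{equation}\label{3.6}
\md(E,F)\ge\md(E_1,C(1))+\md(E_2,C(1))
\ge\log\frac{(1-2k)^2}{c(E_1)\,c(E_2)}.
\end{equation}

For the opposite estimate, take $r=k$, $R=1/k$ and $b=1/a$, where
$k<a<(1-k)/(1+k)$. Condition \eqref{3.1} becomes $(1/a-a)(1/k-k)>4$.
It holds, since the left-hand side decreases in $a$ and equals $4$ at
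$a=(1-k)/(1+k)$. By \eqref{3.2} and \eqref{2.2},
\[
\md(E,F)\le\md(E_1,C(b))+\md(E_2,C(b))\le\log\frac{b^2}{c(E_1)\,c(E_2)}.
\]
Let $b$ tend to $(1+k)/(1-k)=1/(1-2\varepsilon)$, and note that
$1-2k=(1-3\varepsilon)/(1-\varepsilon)$. Together with \eqref{3.5} and
\eqref{3.6}, we obtain
\[
\frac{(1-2\varepsilon)^2}{(1+\varepsilon)^4}\,\frac{c(E)\,c(F)}{d^2}
\le e^{-\md(E,F)}\le
\frac{1}{(1-3\varepsilon)^2(1-\varepsilon)^2}\,\frac{c(E)\,c(F)}{d^2}.
\]
This implies \eqref{1.4}, because
$(1+\varepsilon)^2(1-4\varepsilon)\le1-2\varepsilon$ and
$(1-3\varepsilon)(1-\varepsilon)\ge1-4\varepsilon$. \hfill$\Box$

\begin{remark}
The error in \eqref{1.4} has the correct order in $\varepsilon$. Indeed,
the plates may be arbitrarily small balls whose centers are at a
distance close to $(1-2\varepsilon)d$. Thus $4\varepsilon$ cannot be
replaced by anything smaller than $2\varepsilon$.
\end{remark}

\section{Absolute ratios and the M\"obius property}

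We will use Theorem~\ref{T3} in the following form. If compact sets $E$
and $F$ shrink to distinct points $x,y\in\R^n$ and $\md(E,F)<\infty$,
then $c(E)c(F)>0$ and
\begin{equation}\label{4.1}
\md(E,F)=2\log|x-y|-\log c(E)-\log c(F)+o(1).
\end{equation}
We have no control over the terms $\log c(E)$ and $\log c(F)$, but they
cancel in alternating sums.

\begin{lemma}\label{L10}
Let compact sets $E_1,\dots,E_4$ shrink to distinct points
$x_1,\dots,x_4\in\Rb$. If the four moduli below are finite, then
\[
\md(E_1,E_2)-\md(E_2,E_3)+\md(E_3,E_4)-\md(E_4,E_1)
\to2\log[x_1,x_2,x_3,x_4].
\]
\end{lemma}

\begin{proof}
Both sides are M\"obius invariant, so we may assume that the points are
finite. Now apply \eqref{4.1} to each term.
\end{proof}

The case $\alpha=1$ of the next lemma is the characterization recalled
in Section~1. The other exponents are excluded by an argument of
I.~J.~Schoenberg \cite{S}.

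\begin{lemma}\label{L11}
Let $K\subset\Rb$ be infinite, let $\alpha\ge0$, and let $f:K\to\Rb$ be
an injection such that
\[
[f(x_1),f(x_2),f(x_3),f(x_4)]=[x_1,x_2,x_3,x_4]^\alpha
\]
for all distinct $x_1,\dots,x_4\in K$. Then $\alpha=1$, and $f$ is the
restriction of a M\"obius transformation.
\end{lemma}

\begin{proof}
We may assume that $\infty\in K$ and $f(\infty)=\infty$. Taking
$x_4=\infty$, we see that the quotient $|f(x)-f(y)|/|x-y|^\alpha$ has
the same value for any two pairs of finite points with a point in
common. So it is a positive constant. If $\alpha=1$, then $f$ multiplies
all distances by this constant and extends to a similarity of $\R^n$.

Suppose that $0\le\alpha<1$, and take distinct finite points
$z_1,\dots,z_{n+2}\in K$. Their images are affinely dependent. Thus
there are real $t_k$, not all zero, with $\sum t_k=0$ and
$\sum t_kf(z_k)=0$. Then
\[
\sum_{k\ne l}t_kt_l|f(z_k)-f(z_l)|^2=-2\Big|\sum_k t_kf(z_k)\Big|^2=0,
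\]
and hence $Q=\sum_{k\ne l}t_kt_l|z_k-z_l|^{2\alpha}$ vanishes. But
$Q=-\sum t_k^2<0$ if $\alpha=0$. If $0<\alpha<1$, then
$|z|^{2\alpha}=A\int_{\R^n}(1-\cos\langle\xi,z\rangle)
|\xi|^{-n-2\alpha}\,d\xi$ with a constant $A>0$, and
\[
Q=-A\int_{\R^n}\Big|\sum_k t_ke^{i\langle\xi,z_k\rangle}\Big|^2
|\xi|^{-n-2\alpha}\,d\xi<0 .
\]
In both cases we have a contradiction. The case $\alpha>1$ is excluded
by passing to $f^{-1}$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T1}.}
Let $x_1,\dots,x_4$ be distinct points of $K$, and let
$E_i=K_{x_i}(t)$ be the continua of Lemma~\ref{L4}. As $t\to0$, the
continua $E_i$ shrink to $x_i$, and the continua $f(E_i)$ shrink to
$f(x_i)$. For small $t$, the moduli in Lemma~\ref{L10} are finite by
Lemma~\ref{L3}, and by hypothesis they are the same for the sets $E_i$
as for the sets $f(E_i)$. Hence
$[f(x_1),f(x_2),f(x_3),f(x_4)]=[x_1,x_2,x_3,x_4]$. Lemma~\ref{L11} with
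$\alpha=1$ completes the proof. \hfill$\Box$

\smallskip

The same argument gives a stable version of Theorem~\ref{T1}, and a
version for sets that need not contain any continuum. Recall that a
compact set $E\subset\R^n$ has positive capacity if
$\md(E,C(\rho))<\infty$ for large $\rho$. By \eqref{2.2} and
\eqref{3.4}, this means that $c(E)>0$.

\begin{corollary}\label{C1}
Let $f:K\to\Rb$ be an embedding.
\begin{itemize}
\item[(1)] Suppose that $K$ is a union of continua and that
$|\md(f(E),f(F))-\md(E,F)|\le\delta$ for all rings in $K$ of
sufficiently large modulus. Then, for all distinct
$x_1,\dots,x_4\in K$,
\begin{equation}\label{4.2}
e^{-2\delta}\le
\frac{[f(x_1),f(x_2),f(x_3),f(x_4)]}{[x_1,x_2,x_3,x_4]}\le e^{2\delta}.
\end{equation}
\item[(2)] Suppose that $K\subset\R^n$ is compact and that
$K\cap\oB(x,t)$ has positive capacity for all $x\in K$ and $t>0$. If $f$
preserves the modulus of every condenser with plates in $K$, then $f$ is
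the restriction of a M\"obius transformation.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The four moduli used in the proof of Theorem~\ref{T1} tend to
infinity as $t\to0$. Thus, for small $t$, the two alternating sums
differ by at most $4\delta$, and Lemma~\ref{L10} gives \eqref{4.2}.

(2) Repeat the proof of Theorem~\ref{T1} with $E_i=K\cap\oB(x_i,t)$. For
small $t$ the moduli are finite by Theorem~\ref{T3}, and so are the
moduli of the images.
\end{proof}

\begin{remark}
The constant in \eqref{4.2} is sharp. Let $s=e^{-\delta/4}$, and let
$x_1,\dots,x_4$ be consecutive vertices of a rectangle with
$|x_1-x_2|=s$ and $|x_2-x_3|=1/s$. Let $y_1,\dots,y_4$ be those of a
rectangle with $|y_1-y_2|=1/s$ and $|y_2-y_3|=s$. Let $K$ consist of
four short segments through the points $x_i$, and let $f$ translate the
$i$th segment by $y_i-x_i$. The quotient in \eqref{4.2} equals
$e^{2\delta}$. Rings within one segment keep their moduli. By
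Theorem~\ref{T3}, the moduli of all other rings change by at most
$\delta+o(1)$ as the segments get shorter.
\end{remark}

For Theorem~\ref{T2} we need longer alternating sums. Denote the chordal
distance by $q$.

\begin{definition}
A \emph{cycle} in $K$ based at $x_0$ is a sequence
$w=(x_0,x_1,\dots,x_{2m})$, $m\ge1$, of points of $K$ with $x_{2m}=x_0$
and $x_i\ne x_{i+1}$ for $0\le i<2m$. We put
\[
\Lambda(w)=\sum_{i=0}^{2m-1}(-1)^i\log q(x_i,x_{i+1}).
\]
\end{definition}

Each vertex of a cycle enters this sum once with each sign. Therefore
$\Lambda$ is M\"obius invariant, and $q$ may be replaced by the
Euclidean distance when all the points are finite. In particular,
$\Lambda(x_1,x_2,x_3,x_4,x_1)=\log[x_1,x_2,x_3,x_4]$.

\begin{lemma}\label{L12}
Under the assumptions of Theorem~\ref{T2}, if $w$ is a cycle in $K$ and
$\Lambda(w)>0$, then $\Lambda(f(w))\ge0$.
\end{lemma}

\begin{proof}
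We may assume that all the points $x_i$ and $f(x_i)$ are finite. For
each point $x$ occurring in $w$, fix one family $K_x(t)$ as in
Lemma~\ref{L4}. After restricting and rescaling the parameter, we may
assume that $K_x(1)$ and $f(K_x(1))$ lie in $\R^n$, and that
$\diam K_x(1)$ is at most one fifth of the least distance between
distinct points of $w$. By Theorem~\ref{T3} with $\varepsilon=1/5$,
\begin{equation}\label{4.3}
\md\big(K_{x_i}(s),K_{x_{i+1}}(t)\big)
=-\log c(K_{x_i}(s))-\log c(K_{x_{i+1}}(t))+O(1).
\end{equation}
Here and below, $O(1)$ is bounded independently of $s$, $t$ and $j$. The
left-hand side of \eqref{4.3} is continuous in $s,t\in(0,1]$ by
Lemma~\ref{L3}. It tends to infinity if $s\to0$ or $t\to0$, because
$c(E)\le\diam E$.

For all large $j$, we construct continua $E_i=K_{x_i}(t_i)$,
$0\le i\le2m$, such that
\begin{equation}\label{4.4}
-\log c(E_i)=\tfrac12M_j+O(1)\quad(0\le i\le2m),\qquad
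\md(E_i,E_{i+1})=M_j\quad(0\le i<2m).
\end{equation}
First choose $t_0$ so that $\md(E_0,K_{x_1}(1))=M_j/2$. Then
\eqref{4.3} gives the required estimate of $c(E_0)$. Suppose that $E_i$
has been chosen. The function $t\mapsto\md(E_i,K_{x_{i+1}}(t))$ equals
$M_j/2+O(1)<M_j$ at $t=1$ and tends to infinity as $t\to0$. So it takes
the value $M_j$ at some $t_{i+1}$, and \eqref{4.3} gives the estimate of
$c(E_{i+1})$.

Now let $j\to\infty$. By \eqref{4.4}, $c(E_i)\to0$. Since
$c(K_{x_i}(t))$ is positive and non-decreasing in $t$, it follows that
$t_i\to0$. Thus $E_i$ shrinks to $x_i$, and $f(E_i)$ shrinks to
$f(x_i)$. Write \eqref{4.1} for the $2m$ rings $(E_i,E_{i+1})$ and add
the results with alternating signs. The moduli cancel, and the terms
with $c$ telescope. The images of these rings also have equal moduli, so
the same computation applies to them. We obtain
\begin{equation}\label{4.5}
\log\frac{c(E_0)}{c(E_{2m})}\to2\Lambda(w),\qquad
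\log\frac{c(f(E_0))}{c(f(E_{2m}))}\to2\Lambda(f(w)).
\end{equation}
The continua $E_0$ and $E_{2m}$ belong to the same increasing family
$K_{x_0}(t)$. Since $\Lambda(w)>0$, the first limit in \eqref{4.5}
forces $E_{2m}\subset E_0$ for large $j$. Then
$c(f(E_{2m}))\le c(f(E_0))$, and the second limit is non-negative.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T2}.}
Let $G\subset\R^2$ be the set of pairs $(\Lambda(w),\Lambda(f(w)))$,
where $w$ runs over the cycles in $K$. Fix $p\in K$. If $w$ is based at
$x_0\ne p$, choose $z\in K\setminus\{p,x_0\}$. The cycle
$(p,z,x_0,\dots,x_{2m},z,p)$ is based at $p$ and gives the same pair as
$w$. Concatenating two cycles based at $p$ adds the corresponding pairs,
and reversing a cycle changes the sign of its pair. Hence $G$ is an
additive subgroup of $\R^2$.

By Lemma~\ref{L12}, $G$ does not meet the open quadrant
$\{(s,s'):s>0,\ s'<0\}$. A lattice generated by two linearly independent
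vectors meets every open quadrant, so $G$ lies on a line through the
origin. The first coordinate does not vanish identically on $G$, because
$[x_1,x_2,x_3,x_4]\to0$ when $x_2\to x_1$ along a continuum in $K$.
Therefore $\Lambda(f(w))=\alpha\Lambda(w)$ for all cycles $w$, with a
constant $\alpha\ge0$. Applying this to cycles through four distinct
points, we see that $f$ satisfies the hypothesis of Lemma~\ref{L11}.
Thus $f$ is the restriction of a M\"obius transformation. \hfill$\Box$

\section{Some open problems}

Our proofs use rings of arbitrarily large modulus, and they use the
freedom to reflect in any sphere that separates the plates. The problems
below concern situations in which these tools are unavailable or do not
give the exact answer.

\begin{problem}
Let $K$ be a continuum and fix $M>0$. Suppose that an embedding of $K$
takes every ring in $K$ of modulus $M$ to a ring of modulus $M$. Must it
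be the restriction of a M\"obius transformation?
\end{problem}

In the plane, the energy formula of \cite{Ba} gives the following sharp
form of Theorem~\ref{T3}.

\begin{problem}
Is it true for $n\ge3$ that disjoint compact sets $E,F\subset\R^n$ of
positive capacity satisfy
\[
\min_{x\in E,\,y\in F}|x-y|^2\le c(E)\,c(F)\,e^{\md(E,F)}
\le\max_{x\in E,\,y\in F}|x-y|^2\,?
\]
\end{problem}

There is also a relative version of Belinskii's problem, in which the
plates lie on the boundary of a domain $D$ and the energy is integrated
over $D$ only. A.~P.~Kopylov \cite{K} has proved uniqueness theorems of
this type for polyhedral domains. Lemma~\ref{L5} does not apply here,
since a separating sphere is in general not a sphere of symmetry of $D$.

\begin{problem}
Describe the domains in $\R^n$, $n\ge3$, that are determined up to a
M\"obius transformation by the relative moduli of the rings in their
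boundaries.
\end{problem}

\end{document}
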